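# A short proof of pathwise uniqueness for projected spherical Brownian motion, with no threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijatović, Mramor and Uribe Bravo studied a degenerate SDE on the unit ball that includes the projections of spherical Brownian motion. They proved pathwise uniqueness when a boundary parameter κ exceeds √2 − 1, and left the range 0 < κ ≤ √2 − 1 open. We give a self-contained proof of about one page that works for every κ ≥ 0. It uses a polynomial change of variables and Itô's formula for the Euclidean norm in the plane. We also give short proofs of their other main results: the skew-product decomposition, uniqueness in law, and the description of the projected process.

## 1. Introduction

Let $\mathbb B$ be the closed unit ball of $\mathbb R^n$, $n\ge1$. For $x\in\mathbb B$ put
$$
y=1-|x|^2,\qquad \sigma(x)=I-\frac{xx^\top}{1+\sqrt y}.
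$$
For $x\ne0$ this equals $I-(1-\sqrt y)\,xx^\top/|x|^2$, the form used in [MMU]. The matrix is symmetric, and
$$
\sigma(x)x=\sqrt y\,x,\qquad \sigma(x)^2=I-xx^\top. \tag{1}
$$
Let $\gamma:[0,1]\to(0,\infty)$ and $g:[0,1]\to\mathbb R$ be Lipschitz, with
$$
\kappa:=\frac{g(1)}{\gamma(1)^2}-\frac{n-1}{2}\ \ge\ 0 .
$$
We consider $\mathbb B$-valued solutions of
$$
dX_t=\gamma(|X_t|)\,\sigma(X_t)\,dB_t-g(|X_t|)\,X_t\,dt,\qquad X_0=x_0\in\mathbb B. \tag{2}
$$
Here $B$ is an $n$-dimensional Brownian motion in a filtration $(\mathcal F_t)$ satisfying the usual conditions. The difficulty is that $\sigma$ is only ½-Hölder at the boundary sphere, which $X$ may visit.

### Previous results

Mijatović, Mramor and Uribe Bravo [MMU, Theorem 1.7] proved pathwise uniqueness for (2) when $\kappa>\sqrt2-1$. They noted that it also holds if $n=1$ or $\kappa=0$, and left the remaining cases open. We know of no later improvement or alternative proof.

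Their proof adapts DeBlassie's method [D], which refines an idea of Swart [S] and was also used by Larsson and Pulido [LP]. For two solutions, with $Y=1-|X|^2$ and $\tilde Y=1-|\tilde X|^2$, it applies Gronwall's lemma to
$$
|X-\tilde X|^2+(Y^p-\tilde Y^p)^2,\qquad p=1-\sqrt2/4 .
$$
This requires an Itô formula for the singular power $Y^p$, the fact that no time is spent on the boundary, and localisation near the boundary. Five terms must then be estimated, and three singular ones balanced against each other. The argument draws on six lemmas of [D]. The threshold $\sqrt2-1$ comes from optimising $p$.

### What is new

**Theorem 1.** *Pathwise uniqueness holds for (2) for every $n\ge1$, every $\kappa\ge0$ and every $x_0\in\mathbb B$. The equation has a strong solution, and uniqueness in law holds.*

This contains Theorem 1.7 and Corollary 1.6 of [MMU] and settles the open range. The proof of pathwise uniqueness occupies §§2.1–2.3. It uses only Itô's formula for smooth functions, the Itô isometry and dominated convergence. It needs no information on boundary behaviour, no localisation near the boundary and no Gronwall lemma.

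We also reprove the skew-product decomposition [MMU, Theorem 1.5]. Write $R=|X|$ and $\Theta=X/R$, with $\Theta$ a fixed unit vector when $X=0$.

**Theorem 2.** *Let $n\ge2$ and let $X$ solve (2). Almost surely $R_t>0$ for all $t>0$. Fix $s\ge0$, with $s>0$ if $x_0=0$. Put*
$$
S_s(t)=\int_s^t\frac{\gamma(R_u)^2}{R_u^2}\,du\qquad(t\ge s),
$$
*let $T_s:[0,\infty)\to[s,\infty)$ be its inverse, and let $\hat\Theta_t=\Theta_{T_s(t)}$. Thus $X_t=R_t\hat\Theta_{S_s(t)}$ for $t\ge s$.*

*Conditionally on $\mathcal F_s$ and the whole path of $R$, the process $\hat\Theta$ is a Brownian motion on $\mathbb S^{n-1}$ started at $\Theta_s$. In particular, it is independent of $R$ given its starting point. If $x_0=0$, then $\hat\Theta$ is a stationary spherical Brownian motion, with uniform marginals, independent of $R$.*

The proof in [MMU] uses comparison with Wright–Fisher diffusions, their representation by squared Bessel processes, divergence of a Bessel integral, Knight's theorem and a rapid-spinning lemma. The proof in §3 uses none of these. Section 4 recovers [MMU, Proposition 1.1], and §5 records a by-product for square-root diffusions on an orthant.

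**Credit.** Estimating a smoothed first power of the difference of two solutions is the idea of Yamada and Watanabe [YW]. The smoothing below differs from theirs in that its width is proportional to the distance from the boundary. Our change of variables is a polynomial substitute for polar coordinates, which [D] and [MMU] use to prove uniqueness in law.

### Textbook facts

The following facts are not used for pathwise uniqueness, only for the remaining assertions.

1. An SDE with bounded continuous coefficients has a weak solution [IW, Ch. IV].
2. Weak existence and pathwise uniqueness imply strong existence and uniqueness in law [YW].
3. A scalar SDE with bounded Lipschitz drift and bounded ½-Hölder diffusion coefficient has a unique strong solution. Uniqueness also holds up to any stopping time [YW], [RY, Ch. IX, §3].
4. A square-integrable functional of a Brownian motion $\beta$ is a constant plus an $L^2$ stochastic integral against $\beta$ [RY, Ch. V, §3].
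5. Spherical harmonics span a dense subspace of the continuous functions on a sphere of dimension at least one. If $\Delta_{\mathbb S}f=-\lambda f$, the semigroup of spherical Brownian motion satisfies $P_tf=e^{-\lambda t/2}f$, and $\lambda>0$ unless $f$ is constant.

## 2. Proof of Theorem 1

### 2.1. A scalar estimate

The point of the following lemma is that its constant does not depend on $\eta$.

**Lemma.** *Let $K\ge1$ and $\eta>0$, and let $\rho\le\tau$ be bounded stopping times. Suppose that on $[\rho,\tau]$ the Itô processes $Y,\tilde Y$ take values in $[0,1]$ and satisfy*
$$
dY=\sqrt Y\,a\cdot dB+b\,dt,\qquad d\tilde Y=\sqrt{\tilde Y}\,\tilde a\cdot dB+\tilde b\,dt,\qquad Y_\rho=\tilde Y_\rho,
$$
*where the progressively measurable coefficients obey*
$$
|a|,\ |\tilde a|,\ |b|\le K,\qquad |\tilde a-a|,\ |\tilde b-b|\le K\eta .
$$
*Then*
$$
\mathbb P\big(|\tilde Y_\tau-Y_\tau|\ge\eta\big)\le 20K^2\,\mathbb E[\tau-\rho].
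$$

*Proof.* Put
$$
D=\frac{\tilde Y-Y}{\eta},\qquad F=\sqrt{Y^2+D^2},\qquad F_\varepsilon=\sqrt{Y^2+D^2+\varepsilon^2}.
$$
The diffusion vectors of $Y$ and $D$ are
$$
p=\sqrt Y\,a,\qquad q=\frac{\sqrt{\tilde Y}-\sqrt Y}{\eta}\,\tilde a+\sqrt Y\,\frac{\tilde a-a}{\eta}.
$$
Since $\sqrt Y\,|\sqrt{\tilde Y}-\sqrt Y|\le|\tilde Y-Y|$, we have $\sqrt Y\,|q|\le K(|D|+Y)$. Therefore
$$
|Yq-Dp|\le K\sqrt Y\,(2|D|+Y)\le 3KF^{3/2}. \tag{3}
$$
Also $|p|^2+|q|^2\le CF$ for some $C=C(K,\eta)$, because $Y,\tilde Y\le(1+\eta)F$.

By Itô's formula, the drift of $F_\varepsilon-Y$ is
$$
\frac{Yb+D(\tilde b-b)/\eta}{F_\varepsilon}-b+\frac{|Yq-Dp|^2+\varepsilon^2(|p|^2+|q|^2)}{2F_\varepsilon^3}.
$$
By (3), this is at most
$$
3K+\tfrac92K^2+C\,\frac{\varepsilon^2F}{F_\varepsilon^3}.
$$
The ratio $\varepsilon^2F/F_\varepsilon^3$ is at most 1 and tends to 0 as $\varepsilon\downarrow0$, including where $F=0$. The martingale part has a bounded integrand, and $F_\rho=Y_\rho$. Integrating over $[\rho,\tau]$, taking expectations and letting $\varepsilon\downarrow0$ gives
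$$
\mathbb E[F_\tau-Y_\tau]\le 8K^2\,\mathbb E[\tau-\rho].
$$
Now $F-Y\ge0$ always. If $|D|\ge1$, then $F-Y\ge\sqrt{Y^2+1}-Y\ge\sqrt2-1>2/5$. Markov's inequality finishes the proof. ∎

### 2.2. Moving the square root into one coordinate

For a solution $X$ of (2), set
$$
Y=1-|X|^2,\qquad V=(2+Y)X .
$$
We claim that
$$
dY=\sqrt Y\,a(X)\cdot dB+b(X)\,dt,\qquad dV=A(X)\,dB+c(X)\,dt, \tag{4}
$$
where $a,b,A,c$ are Lipschitz on all of $\mathbb B$.

For a polynomial $\varphi$, Itô's formula and (1) show that the drift of $\varphi(X)$ is
$$
\tfrac12\gamma(|x|)^2\operatorname{tr}\big[(I-xx^\top)\nabla^2\varphi(x)\big]-g(|x|)\,x\cdot\nabla\varphi(x) \tag{5}
$$
evaluated at $x=X$. This is Lipschitz in $x$, which deals with $b$ and $c$. By (1), $a(x)=-2\gamma(|x|)x$, which is also Lipschitz.

The map $x\mapsto(2+y)x$ has Jacobian $J=(2+y)I-2xx^\top$, and $Jx=3yx$. Hence
$$
A(x)=\gamma(|x|)\,J\sigma(x)=\gamma(|x|)\Big(J-\frac{3y}{1+\sqrt y}\,xx^\top\Big).
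$$
The function $y/(1+\sqrt y)$ has derivative $(1+\tfrac12\sqrt y)/(1+\sqrt y)^2\in(0,1]$. So $A$ is Lipschitz, and (4) is proved.

### 2.3. Two solutions cannot separate

Let $X,\tilde X$ solve (2) with the same $B$ and the same starting point. Define $Y,V$ and $\tilde Y,\tilde V$ as above. The identity $\tilde V-V=(2+Y)(\tilde X-X)+(\tilde Y-Y)\tilde X$ gives
$$
2|\tilde X-X|\le|\tilde V-V|+|\tilde Y-Y|. \tag{6}
$$
Let $K\ge1$ bound $a,b,A,c$ and their Lipschitz constants, using the Hilbert–Schmidt norm for matrices. Fix $t>0$. For $\eta\ge0$ put
$$
\tau_\eta=t\wedge\inf\{u\ge0:|\tilde X_u-X_u|>\eta\},\qquad \delta_\eta=\mathbb E[\tau_\eta-\tau_0].
$$
By continuity, $|\tilde X-X|\le\eta$ on $[0,\tau_\eta]$. In particular the solutions agree at $\tau_0$. As $\eta\downarrow0$ we have $\tau_\eta\downarrow\tau_0$, so $\delta_\eta\to0$.

Let $\eta>0$. By (4) and the Itô isometry,
$$
\mathbb E|\tilde V_{\tau_\eta}-V_{\tau_\eta}|\le K\eta\,\big(\sqrt{\delta_\eta}+\delta_\eta\big).
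$$
On $\{\tau_\eta<t\}$ we have $|\tilde X_{\tau_\eta}-X_{\tau_\eta}|=\eta$. By (6), either $|\tilde V-V|\ge\eta$ or $|\tilde Y-Y|\ge\eta$ at that time. Apply Markov's inequality to the first event, and the Lemma on $[\tau_0,\tau_\eta]$ to the second:
$$
\mathbb P(\tau_\eta<t)\le K\big(\sqrt{\delta_\eta}+\delta_\eta\big)+20K^2\delta_\eta .
$$
As $\eta\downarrow0$, the left side increases to $\mathbb P(\tau_0<t)$ and the right side tends to 0. Hence $X=\tilde X$ on $[0,t]$ almost surely. Since $t$ was arbitrary, pathwise uniqueness holds. ∎

*Remark.* Rotational symmetry was not used. The same proof applies to $\mathbb B$-valued solutions of $dX=\gamma(X)\sigma(X)\,dB+\mu(X)\,dt$ for any Lipschitz $\gamma:\mathbb B\to\mathbb R$ and $\mu:\mathbb B\to\mathbb R^n$.

### 2.4. Existence and uniqueness in law

The condition $\kappa\ge0$ enters only here. Extend the coefficients of (2) to $|x|>1$ by giving them their values at $x/|x|$. By Fact 1, the extended equation has a weak solution.

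Where $|X|>1$, the process $|X|^2$ has zero diffusion coefficient, by (1). Its drift there is
$$
(n-1)\gamma(1)^2-2g(1)|X|\le0 .
$$
By Itô's formula, the nonnegative process $((|X|^2-1)^+)^3$ is therefore nonincreasing. It starts at 0, so $X$ stays in $\mathbb B$. Fact 2 now gives the rest of Theorem 1. ∎

## 3. Proof of Theorem 2

By Lévy's characterisation, $\beta=\int\Theta\cdot dB$ is an $(\mathcal F_t)$-Brownian motion. For every $n\ge1$, Itô's formula and (1) show that $U=R^2$ satisfies
$$
dU=2\gamma\sqrt{U(1-U)}\,d\beta+\big(\gamma^2(n-U)-2gU\big)\,dt, \tag{7}
$$
where $\gamma$ and $g$ are evaluated at $\sqrt U$. Now let $n\ge2$.

**Step 1: the origin is avoided.** We use McKean's classical logarithm argument. While $U>0$, the drift of $\log U$ is
$$
(n-2)\gamma^2/U+\gamma^2-2g\ \ge\ -C
$$
for a constant $C\ge0$. Fix $0\le r<t$, and let $\zeta$ be the first time after $r$ at which $U\le\varepsilon$. Since $\log U\le0$, optional stopping gives, on $\{U_r>\varepsilon\}$,
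$$
\mathbb P(\zeta\le t\mid\mathcal F_r)\,\log(1/\varepsilon)\le Ct-\log U_r .
$$
Let $\varepsilon\downarrow0$. Almost surely, for every rational $r\geq 0$ with $U_r>0$, the process stays positive after $r$.

Moreover $U$ cannot vanish throughout an interval, since (7) would then read $dU=n\gamma(0)^2dt$ on that interval. Hence $U_t>0$ for all $t>0$.

It follows that $S_s$ is finite and continuous, with derivative at least $\min\gamma^2>0$. So each $T_s(t)$ is a well-defined bounded stopping time.

**Step 2: $R$ is measurable with respect to $\mathcal F_s\vee\sigma(\beta)$.** In the coefficients of (7), replace $U$ by $(U\vee k^{-1})\wedge1$. Fact 3 applies to the resulting equation. Its solution $U^{(k)}$, started at time $s$ from $U_s$, is a measurable function of $(U_s,\beta)$. It agrees with $U$ until the first time after $s$ at which $U\le1/k$.

By Step 1, $U^{(k)}\to U$ pointwise on $[s,\infty)$ almost surely. The path of $U$ before time $s$ is $\mathcal F_s$-measurable, so the claim follows.

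**Step 3: the angular motion.** Let $f$ be a spherical harmonic with $\Delta_{\mathbb S}f=-\lambda f$, extended by $f(x)=f(x/|x|)$. Then
$$
x\cdot\nabla f=0,\qquad x^\top(\nabla^2f)\,x=0,\qquad \Delta f=-\lambda f/|x|^2 .
$$
Formula (5) holds for $f$ away from the origin, and gives
$$
df(X)=\gamma(R)\,\nabla f(X)\cdot dB-\tfrac\lambda2f(X)\,dS_s .
$$
So $M_t=e^{\lambda S_s(t)/2}f(X_t)$, $t\ge s$, is a local martingale. Since $\Theta\cdot\nabla f(X)=0$, we have $\langle M,\beta\rangle=0$.

Let $H$ be bounded and $\sigma(\beta)$-measurable. By Fact 4, $H_t=\mathbb E[H\mid\mathcal F_t]$ is a constant plus a stochastic integral against $\beta$. Hence $H_tM_t$ is a local martingale, and it is bounded on each interval $[s,T_s(u)]$. For $0\le t\le u$, optional stopping gives
$$
\mathbb E\big[Hf(\hat\Theta_u)\mid\mathcal F_{T_s(t)}\big]=e^{-\lambda(u-t)/2}f(\hat\Theta_t)\,\mathbb E\big[H\mid\mathcal F_{T_s(t)}\big].
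$$
Put $\mathcal G_t=\mathcal F_{T_s(t)}\vee\sigma(\beta)$. Since $H$ was arbitrary,
$$
\mathbb E\big[f(\hat\Theta_u)\mid\mathcal G_t\big]=P_{u-t}f(\hat\Theta_t).
$$
By Fact 5 this extends to all continuous $f$. Thus $\hat\Theta$ is a spherical Brownian motion in the filtration $(\mathcal G_t)$. By Step 2, $\mathcal G_0$ contains $\mathcal F_s\vee\sigma(R)$. This proves the assertion about the conditional law.

**Step 4: starting at the origin.** Let $x_0=0$ and let $O$ be an orthogonal matrix. Since $\sigma(Ox)=O\sigma(x)O^\top$, the process $OX$ solves (2) from 0, driven by $OB$. By uniqueness in law, $(R,O\Theta_s)$ has the same law as $(R,\Theta_s)$.

Averaging over Haar measure on the orthogonal group shows that $\Theta_s$ is uniform and independent of $R$. Together with Step 3, this proves the last assertion. ∎

*Remark.* If $s=0$, the starting point is deterministic, so $\hat\Theta$ and $R$ are independent outright. If $s>0$ and $x_0\ne0$, the independence stated in [MMU] must be read conditionally on the starting point. Indeed, the case $s=0$ gives $\mathbb E[\Theta_s\mid R]=e^{-(n-1)S_0(s)/2}\,\Theta_0$, which depends on $R$.

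## 4. The projected spherical Brownian motion

**Corollary 3** ([MMU, Proposition 1.1]). *Let $n,\ell\ge1$, and let $Z$ be the Brownian motion on $\mathbb S^{n+\ell-1}$ given by*
$$
dZ=(I-ZZ^\top)\,d\widetilde B-\tfrac{n+\ell-1}{2}\,Z\,dt .
$$
*Its first $n$ coordinates $X$ solve (2), for a suitable Brownian motion $B$, with $\gamma\equiv1$ and $g\equiv(n+\ell-1)/2$. Pathwise uniqueness holds for this equation. The process $X$ is strong Markov, and its unique invariant probability measure has density*
$$
h(x)=\frac{\Gamma((n+\ell)/2)}{\pi^{n/2}\,\Gamma(\ell/2)}\,(1-|x|^2)^{(\ell-2)/2},\qquad |x|<1 .
$$
*Finally, $U=|X|^2$ is the Wright–Fisher diffusion*
$$
dU=2\sqrt{U(1-U)}\,d\beta+\big(n(1-U)-\ell U\big)\,dt .
$$

*Proof.* We construct $B$ as in [MMU]. Split $Z=(X,X')$ and $\widetilde B=(W,W')$. Let $e=X'/|X'|$, with $e$ a fixed unit vector when $X'=0$. Define
$$
dB=\sigma(X)\,dW-X\,(e\cdot dW').
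$$
Since $\sigma(X)^2+XX^\top=I$, this is a Brownian motion. By (1) and $|X'|=\sqrt{1-|X|^2}$,
$$
\sigma(X)\,dB=(I-XX^\top)\,dW-X\,(X'\cdot dW'),
$$
which is the martingale part of $dX$. So $X$ solves (2). Theorem 1 gives pathwise uniqueness, and (7) is the stated equation for $U$.

By uniqueness in law, the law of $X$ depends on $Z_0$ only through $X_0$. Hence $X$ inherits the strong Markov property from $Z$.

By Fact 5, the uniform measure is invariant for $Z$, and $Z_t$ converges to it in law from every starting point. Every point of $\mathbb B$ is the projection of a point of the sphere. So the projection of the uniform measure is the unique invariant law of $X$.

This law is rotation invariant. Writing a uniform point as a normalised Gaussian vector shows that $u=|x|^2$ has the $\mathrm{Beta}(n/2,\ell/2)$ distribution under it. Dividing the Beta density by the volume factor $\pi^{n/2}u^{n/2-1}/\Gamma(n/2)$ gives $h$. ∎

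## 5. A by-product, and the scope of the method

The Lemma can be applied to several coordinates at once.

**Corollary 4.** *Let $B$ be an $m$-dimensional Brownian motion, and let $a_i:\mathbb R_+^d\to\mathbb R^m$ and $b_i:\mathbb R_+^d\to\mathbb R$ be locally Lipschitz. From every starting point, pathwise uniqueness holds among $\mathbb R_+^d$-valued solutions of*
$$
dY^i=\sqrt{Y^i}\,a_i(Y)\cdot dB+b_i(Y)\,dt,\qquad i=1,\dots,d .
$$

*Proof.* It suffices to show, for each large $L$, that two solutions agree until one of them leaves $[0,L)^d$. Dividing $Y$ by $L$ preserves the form of the equation, so we may take $L=1$.

Let $\zeta$ be the minimum of this exit time and a fixed $t$. For $\eta\ge0$ put
$$
\tau_\eta=\zeta\wedge\inf\{u\ge 0:\max_i|\tilde Y^i_u-Y^i_u|>\eta\}.
$$
On $\{\tau_\eta<\zeta\}$, some coordinate differs by exactly $\eta$ at time $\tau_\eta$. For $\eta>0$, the Lemma therefore gives
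$$
\mathbb P(\tau_\eta<\zeta)\le20\,d\,K^2\,\mathbb E[\tau_\eta-\tau_0],
$$
with $K$ independent of $\eta$. Letting $\eta\downarrow0$ gives $\mathbb P(\tau_0<\zeta)=0$. ∎

This covers the equations $dY^i=\sqrt{Y^i\gamma_i(Y)}\,dB^i+b_i(Y)\,dt$ of [ABBP] when $b_i$ and $\gamma_i>0$ are locally Lipschitz. Pathwise uniqueness for equations of this form was posed as a problem by DeBlassie; see the account in [XX]. Xiong and Xu [XX] treat cyclically catalytic systems under structural conditions on the drift. Their result is not contained in Corollary 4, because their $a_i$ are not Lipschitz.

Our argument does not settle Swart's equation $dX=\sqrt{2(1-|X|^2)}\,dB-cX\,dt$. There the tangential noise also carries a square root, so the reduction in §2.2 does not apply.

## References

- [ABBP] S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins, Degenerate stochastic differential equations and super-Markov chains, *Probab. Theory Related Fields* 123 (2002), 484–520.
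- [D] D. DeBlassie, Uniqueness for diffusions degenerating at the boundary of a smooth bounded set, *Ann. Probab.* 32 (2004), 3167–3190.
- [IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
- [LP] M. Larsson and S. Pulido, Polynomial diffusions on compact quadric sets, arXiv:1511.03554.
- [MMU] A. Mijatović, V. Mramor and G. Uribe Bravo, Projections of spherical Brownian motion, *Electron. Commun. Probab.* 23 (2018), 1–12, doi:10.1214/18-ECP162. Numbering follows arXiv:1806.00266.
- [RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [S] J. M. Swart, Pathwise uniqueness for a SDE with non-Lipschitz coefficients, *Stochastic Process. Appl.* 98 (2002), 131–149.
- [XX] J. Xiong and W. Xu, Pathwise uniqueness for cyclically catalytic branching diffusions, arXiv:2607.22220 (2026).
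- [YW] T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971), 155–167.
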